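\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Em}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Divergence of fluctuations in the frog model in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the frog model on $\Z^d$, $d\ge2$, in discrete or continuous time, with one particle per site or a Bernoulli initial configuration. We prove that the probability that a site $x$ is first visited during a given time interval of unit length tends to zero as $|x|\to\infty$, uniformly in the interval. In particular, the variance of the passage time diverges in every dimension and every direction.
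\end{abstract}

\section{Introduction}

We consider the following model of the reaction $X+Y\to2X$ on $\Z^d$, $d\ge2$. Each site is occupied by a particle, called a frog, with probability $\rho\in(0,1]$, independently of the other sites. At time zero only the frog at the origin is awake. An awake frog performs a simple random walk and wakes every sleeping frog that it meets. The walks run either in discrete time, or in continuous time with jump rate one.

More precisely, let $\omega=(\omega_z)_{z\in\Z^d}$ be independent and identically distributed paths. With probability $\rho$ the path $\omega_z$ is a simple random walk started at $0$. Otherwise it is identically zero, and $z$ is empty. Set
\[
t(z,w)=\inf\{s\ge0:\ z+\omega_z(s)=w\}.
\]
A \emph{chain} is a finite sequence of distinct sites $z_0,\dots,z_N$. Its \emph{links} are the pairs $(z_i,z_{i+1})$, and its \emph{time} is $\sum_i t(z_i,z_{i+1})$. The passage time $T(x,y)$ is the infimum of the times of the chains from $x$ to $y$. It satisfies the triangle inequality, and $T(0,x)$ is the time of the first visit to $x$ by an awake frog. We write $T_\omega$ when the medium has to be specified.

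The question addressed here is whether the front is located, up to a bounded error, by a deterministic function of time. In other words, can $T(0,x)$ remain tight after centering as $|x|\to\infty$?

The first-order behavior of $T$ is well understood. Shape theorems were proved by Alves, Machado and Popov \cite{AMP} in discrete time and by Ram\'irez and Sidoravicius \cite{RS} in continuous time. Random initial configurations were treated in \cite{AMPR}. In one dimension, Comets, Quastel and Ram\'irez \cite{CQR} obtained a central limit theorem for the front of a version of the continuous-time model. For $d\ge2$ the known estimates on the fluctuations are upper bounds. Kubota \cite{Kub} proved deviation inequalities, and Can and Nakajima \cite{CN} showed that
\[
\operatorname{Var}T(0,x)\le C|x|/\log|x|
\]
in discrete time with $\rho=1$. The order of the variance remains unidentified; see the recent discussion in \cite{FK}. We have found no lower bound in the literature that tends to infinity.

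For planar first-passage percolation, logarithmic lower bounds on the variance go back to Newman and Piza \cite{NP} and to Pemantle and Peres \cite{PP}. Their strength comes from the divergence of $\sum_k k^{1-d}$, and they give only a constant when $d\ge3$; see \cite{ADH}. The argument below does not depend on this series.

\subsection*{Divergence of the fluctuations}

Our main result excludes bounded fluctuations along every sequence of sites.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $0<\rho\le1$. In both discrete and continuous time,
\[
\lim_{|x|\to\infty}\ \sup_{a\in\R}\ \Pm\big(a\le T(0,x)<a+1\big)=0.
\]
\end{thm}

\begin{cor}\label{cor:var}
Conditionally on the origin being occupied, $\operatorname{Var}T(0,x)\to\infty$ as $|x|\to\infty$.
\end{cor}

The proof is by compactness and gives no rate of divergence. In discrete time some restriction on the number of frogs is necessary. With sufficiently many frogs per site, the model dominates supercritical oriented percolation \cite{AMP}. Then $T(0,x)$ equals the $\ell^1$ norm of $x$, with probability bounded below, along the diagonal of a coordinate plane.

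\subsection*{Broadening of the mean front}

Theorem~\ref{thm:main} also shows that the averaged profile of the front becomes uniformly flat.

\begin{cor}\label{cor:front}
Let $\rho=1$ and $u(t,x)=\Pm(T(0,x)\le t)$. For every $y\in\Z^d$,
\[
\lim_{t\to\infty}\ \sup_{x\in\Z^d}|u(t,x+y)-u(t,x)|=0.
\]
\end{cor}

\subsection*{The method}

We suppose that the theorem fails and look at the medium from a typical site of a long optimal chain. In the limit we get a stationary picture, and the centered passage time becomes an invariant of its shift. As a consequence, a local change of the medium which saves $s$ units of time multiplies the weight of the picture by at least $ce^{\beta s}$. A box contains only polynomially many sites, so the time spent on a stretch of $\ell$ links is determined by the displacement up to $O(\log\ell)$. A stationary sequence whose partial sums are this small is rigid: each term is a function of the others. This is impossible, because one link can be shortened without changing any other.

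Several ingredients have well-known antecedents. The medium seen from a geodesic has been studied in first- and last-passage percolation in \cite{Bates,DHJLS,MSZ}. Local resampling along geodesics goes back to van den Berg and Kesten \cite{BK}. Lemma~\ref{lem:rare} is a greedy lattice animal estimate, as in \cite{CGGK} and \cite[Lemma~2.6]{CN}. Linear bounds on the number of links appear in \cite{CN}, and strict comparisons of $T$ with the $\ell^1$ norm in \cite{CKN}. The opposition between rigidity and tolerance comes from the theory of point processes \cite{GP,HS}, and we use Kolmogorov's interpolation criterion in the spirit of \cite{BDQ}. Apart from standard probability and ergodic theory, the only result quoted without proof is the tail bound (\ref{eq:kubota}).

Section~\ref{sec:limit} constructs the limiting picture and states two propositions about local changes of the medium. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and its corollaries from them. The two propositions are proved in Section~\ref{sec:local}.

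We write $|x|$ for the $\ell^1$ norm and $B_r=[-r,r]^d\cap\Z^d$. The letters $C$ and $c$ stand for positive constants whose values may change. They depend on $d$ and $\rho$ and, in Section~\ref{sec:main}, on the measure $\nu$ and the set $H$ chosen there.

\section{The medium seen from a geodesic}\label{sec:limit}

\subsection*{Geodesics and their length}

Fix an enumeration of $\Z^d$. Order the chains with given end points first by their time, and then lexicographically by their increments. The first chain in this order, if its time is finite, is the \emph{geodesic}. Every piece of a geodesic is a geodesic.

By \cite[Proposition~2.4]{Kub}, in discrete time there are $C_0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:kubota}
\Pm\big(T(0,y)\ge s\mid 0\text{ is occupied}\big)\le Ce^{-cs^\alpha}\qquad\text{for all }y\text{ and }s\ge C_0|y|.
\end{equation}
In continuous time, the jumps of the walks form a discrete-time model. Given the jumps, the time of a chain with $m$ jumps is a sum of $m$ independent exponential variables. Apply (\ref{eq:kubota}) with $s/2$ in place of $s$ and increase $C_0$. In both settings we obtain, for $s\ge C_0|y|$,
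\begin{equation}\label{eq:connect}
\Pm\big(0\text{ is occupied, and no chain in }B_s\text{ from }0\text{ to }y\text{ has time}\le s\big)\le Ce^{-cs^\alpha}.
\end{equation}

\begin{lemma}\label{lem:length}
Almost surely, the geodesic from $0$ to $x$ exists whenever $T(0,x)<\infty$. Let $N$ be the number of its links and $J$ the total number of jumps made along them. Put $\mathcal E=\{T(0,x)\le C_0|x|\}$ and $C_1=5C_0$. There is $c_1>0$ such that, as $|x|\to\infty$,
\[
\Pm\big(C_0|x|<T(0,x)<\infty\big)\to0,\qquad \Em\big[J;\ \mathcal E,\ J>C_1|x|\big]\to0,\qquad \Pm\big(\mathcal E,\ N<c_1|x|\big)\to0.
\]
\end{lemma}

\begin{proof}
The first limit follows from (\ref{eq:connect}). Given positive integers $k_1,\dots,k_N$, follow the frog of $0$ for $k_1$ jumps, then the frog of the site reached for $k_2$ jumps, and so on. Use a fresh independent walk whenever that site is empty or has been used before. The result is a simple random walk with $m=\sum k_i$ jumps, and every chain of finite time from $0$ arises in this way.

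A holding time $e$ satisfies $\Em\exp(-3e)\le1/4$ in both settings. Hence the expected number of chains from $0$ with $m$ jumps and time at most $s$ is at most $2^m4^{-m}\exp(3s)$. This gives the existence of geodesics and the second limit.

A walk with $m\le C_1|x|$ jumps ends at $x$ with probability at most $\exp(-|x|/2C_1)$. Therefore
\[
\Pm\big(\mathcal E,\ J\le C_1|x|,\ N<c_1|x|\big)\le e^{-|x|/2C_1}\sum_{m\le C_1|x|}\ \sum_{N<c_1|x|}\binom{m-1}{N-1},
\]
which tends to zero if $c_1$ is small.
\end{proof}

\subsection*{The limiting measure}

From now on we assume that Theorem~\ref{thm:main} is false. Thus there are $\eps_0>0$, sites $x_n$ with $|x_n|\to\infty$, and numbers $a_n$ such that
\begin{equation}\label{eq:contrary}
\Pm\big(a_n\le T(0,x_n)<a_n+1\big)\ge\eps_0.
\end{equation}
Let $Z=\lfloor T(0,x_n)-a_n\rfloor$, regarded as an element of the compact space $\Z\cup\{\pm\infty\}$. Let $\eta$ be an independent copy of $\omega$. We continue to write $\Pm$ for the law of the pair $(\omega,\eta)$.

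Let $z$ be a site of the geodesic from $0$ to $x_n$ in $\omega$. The \emph{view} from $z$ is the triple $\zeta=(\omega,\eta,\gamma)$ obtained by translating $z$ to the origin and indexing the geodesic as $(\gamma_j)$, with $\gamma_0=0$. We call $z$ the root, and we extend $\gamma$ by constants beyond its ends. Define
\begin{equation}\label{eq:Qn}
\Q_n(E)=\frac1{|x_n|}\,\Em\Big[\#\{z:\ (\text{view from }z,\ Z)\in E\};\ T(0,x_n)\le C_0|x_n|\Big].
\end{equation}
The roots within a fixed number of links of an end carry mass $O(1/|x_n|)$, and we disregard them without further comment. We use the notation
\[
t_j=t(\gamma_j,\gamma_{j+1}),\qquad X_\ell=t_0+\dots+t_{\ell-1}.
\]
By Lemma~\ref{lem:length} and (\ref{eq:contrary}), the total mass of $\Q_n$ is at most $C_1+o(1)$, and
\begin{equation}\label{eq:moments}
\int\big(t_j+|\gamma_{j+1}-\gamma_j|\big)\,d\Q_n\le C,\qquad \liminf_{n\to\infty}\Q_n(Z=0)\ge c_1\eps_0 .
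\end{equation}

\begin{lemma}\label{lem:rare}
Let $r\ge1$ and $q>0$. If $E$ depends only on $(\omega_z,\eta_z)_{z\in B_r}$ and $\Pm(E)\le q$, then
\begin{equation}\label{eq:rare}
\Q_n(E)\le Cr^dq^{1/d}+o(1),
\end{equation}
where the term $o(1)$ depends only on $n$, $r$ and $q$.
\end{lemma}

\begin{proof}
Put $\lambda=9q^{1/d}$. We may assume that $\lambda\le1$. Suppose that $J\le C_1|x_n|$ and that at least $(4r+1)^dC_1\lambda|x_n|$ sites of the geodesic see the event $E$. Among them we can choose $k=\lceil C_1\lambda|x_n|\rceil$ sites $v_1,\dots,v_k$ for which the boxes $v_i+B_r$ are disjoint. If they are listed in their order along the geodesic and $v_0=0$, then $\sum|v_i-v_{i-1}|\le C_1|x_n|$. The number of such sequences is at most
\[
e^{\lambda C_1|x_n|}\Big(\sum_{v\in\Z^d}e^{-\lambda|v|}\Big)^k\le\big(e(3/\lambda)^d\big)^k .
\]
Each has probability at most $q^k$, so the situation has probability at most $(e3^{-d})^k\to0$. Lemma~\ref{lem:length} now gives (\ref{eq:rare}).
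\end{proof}

We give the space of paths the product topology of its jumps and holding times. A \emph{cylinder} is an event in the algebra generated by the Borel events involving finitely many paths and by the events $\{\gamma_j=y\}$ and $\{Z\le k\}$.

A \emph{line} for $\omega$ is a doubly infinite sequence of sites all of whose finite pieces are geodesics. A \emph{state} is a triple $\zeta=(\omega,\eta,\gamma)$ in which $\gamma$ is a line for $\omega$ and $\gamma_0=0$. Let $\theta$ be the bijection of the set of states which moves the root to $\gamma_1$. We let it act trivially on $Z$. Finally, for a finite set $\Lambda\subset\Z^d$, let $(\omega^\Lambda,\eta^\Lambda)$ be obtained by exchanging $\omega_z$ and $\eta_z$ for all $z\in\Lambda$.

We call a quantity $Y$ \emph{tight} if $\lim_{K\to\infty}\limsup_n\Q_n(|Y|>K)=0$. A family of tight quantities, evaluated at a tight lattice-valued parameter, is again tight.

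\begin{lemma}\label{lem:limit}
Along a subsequence, $\Q_n$ converges weakly to a finite measure $\Q$, and the following hold.

(i) Any weakly convergent sequence of measures $\Q_n'\le\Q_n$ converges on all cylinders.

(ii) The measure $\Q$ is carried by states and is $\theta$-invariant. It satisfies (\ref{eq:rare}) without the error term. Moreover, $\Q(Z=0)>0$, the functions $t_0$ and $|\gamma_1|$ are integrable, and $\eta$ has its original law and is independent of $(\omega,\gamma,Z)$.

(iii) For fixed $\Lambda$, $a$ and $b$, the time $T_{\omega^\Lambda}(a,b)$ is tight on the event that $a$ is occupied in $\omega^\Lambda$. The largest $|j|$ with $\gamma_j\in\Lambda$ is tight. For fixed $K$, so is the least $m$ such that both $T(\gamma_{-m},0)$ and $T(0,\gamma_m)$ exceed $K$.
\end{lemma}

\begin{proof}
The sequence $\Q_n$ is relatively compact by (\ref{eq:moments}) and Lemma~\ref{lem:rare}. The bound (\ref{eq:rare}) passes to the limit for open events, and then for Borel events by outer regularity. A Borel event involving finitely many paths differs from one with $\Pm$-null boundary by an event of arbitrarily small probability. Hence (\ref{eq:rare}) gives (i).

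The measure $\Q_n$ is $\theta$-invariant up to $O(1/|x_n|)$. The event that a given chain precedes a given piece of $\gamma$ in our order is a cylinder of $\Q_n$-measure $o(1)$. These observations, (\ref{eq:moments}) and the independence of $\eta$ under $\Q_n$ give (ii).

The first assertion of (iii) follows from (\ref{eq:connect}) and (\ref{eq:rare}). The stationary sequence $(t_j)$ is positive, so its partial sums tend to infinity $\Q$-a.e. in both directions. This gives the last assertion. If $\gamma_j=z\in\Lambda$ and $j>m$, then $T(0,\gamma_m)\le T(0,z)$. The analogous inequality holds for $j<-m$, and the second assertion follows from the other two.
\end{proof}

\subsection*{Shortening a link}

We say that the link $j$ is \emph{slack} if $\omega_{\gamma_j}(2)=0$ and $t_j>2$. Its frog is then back at its starting point at time $2$, and has not yet visited $\gamma_{j+1}$. If the link $0$ is slack, let $\sigma\zeta$ be obtained by replacing $\omega_0$ with $\omega_0(2+\cdot)$.

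This operation decreases the time of any chain by at most $2$. It decreases by exactly $2$ the time of each piece of $\gamma$ containing the link $0$. Since ties are broken by a rule which does not involve the medium, these pieces remain geodesics. Thus $\sigma\zeta$ is a state with the same line, and only $t_0$ has changed among the $t_j$.

Let $L$ be the set of states with infinitely many slack links of positive index. By the Poincar\'e recurrence theorem, almost every state with a slack link belongs to $L$.

\begin{prop}\label{prop:slack}
We have $\Q(L,\ |Z|<\infty)>0$. For every measurable set $E$ of states and every $k\in\Z$,
\begin{equation}\label{eq:short}
\Q\big(\text{the link }0\text{ is slack},\ \sigma\zeta\in E,\ Z\le k\big)\le\Q(E,\ Z\le k).
\end{equation}
\end{prop}

\subsection*{Exchanging finitely many frogs}

Two lines are \emph{asymptotic} if one is obtained from the other by replacing a finite piece and shifting the indices. By the uniqueness of geodesics, two asymptotic lines for the same medium coincide up to a shift of the indices.

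For a finite set $\Lambda$ and $u\in\Z^d$, let $D_{\Lambda,u}$ be the set of states for which $\omega^\Lambda$ has a line $\gamma^\Lambda$ asymptotic to $\gamma$ and passing through $u$. For such a state, let $\Phi_{\Lambda,u}\zeta$ be the triple $(\omega^\Lambda,\eta^\Lambda,\gamma^\Lambda)$ viewed from $u$. The map $\Phi_{\Lambda,u}$ is a measurable bijection of $D_{\Lambda,u}$ onto $D_{\Lambda-u,-u}$, with inverse $\Phi_{\Lambda-u,-u}$.

For any state, define the \emph{gain}
\[
G_\Lambda=\sup\big\{T_\omega(\gamma_i,\gamma_j)-T_{\omega^\Lambda}(\gamma_i,\gamma_j)\big\},
\]
where the supremum is over the pairs $i<j$ such that $\gamma_k\notin\Lambda$ unless $i\le k<j$. By the triangle inequality, the difference does not decrease when $[i,j]$ grows. On $D_{\Lambda,u}$ it is eventually constant, and so $G_\Lambda$ is finite. If $\zeta\in D_{\Lambda,u}\cap D_{F,w}$ and $\Lambda'=(\Lambda\triangle F)-w$, then
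\begin{equation}\label{eq:cocycle}
\Phi_{\Lambda,u}\zeta=\Phi_{\Lambda',u-w}\Phi_{F,w}\zeta,\qquad G_{\Lambda'}(\Phi_{F,w}\zeta)=G_\Lambda(\zeta)-G_F(\zeta).
\end{equation}

\begin{prop}\label{prop:exchange}
Let $\Lambda$ be finite. Almost every state in $L\cap\{G_\Lambda>1\}$ belongs to $D_{\Lambda,u}$ for some $u\in\Lambda$. For all $u\in\Z^d$, all $k\in\Z$ and all measurable $P\subset L\cap\{G_\Lambda>1\}\cap D_{\Lambda,u}$,
\begin{equation}\label{eq:exchange}
\Q(P,\ Z\le k)\le\Q(\Phi_{\Lambda,u}P,\ Z\le k-1).
\end{equation}
\end{prop}

The proofs of Propositions~\ref{prop:slack} and~\ref{prop:exchange} are postponed to Section~\ref{sec:local}.

\section{Divergence of the fluctuations}\label{sec:main}

\subsection*{The choice of an invariant measure}

We first observe that invariant functions do not feel local changes. Let $f$ be a bounded function of the state with $f\circ\theta=f$ a.e. Choose simple functions $f^{(m)}$, built on cylinders, with $\sum_m\|f^{(m)}-f\|_{L^1(\Q)}<\infty$. By the ergodic theorem,
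\begin{equation}\label{eq:version}
f=\limsup_{m\to\infty}\ \limsup_{N\to\infty}\ \frac1N\sum_{j=0}^{N-1}f^{(m)}\circ\theta^j\qquad\Q\text{-a.e.}
\end{equation}
A line leaves every finite set. Hence the right side of (\ref{eq:version}) is unchanged, at every state, if we alter finitely many paths, pass to an asymptotic line, or move the root.

Let $L_M$ be the set of states in $L$ which belong to $D_{F,w}\cap\{1<G_F\le M\}$ for some $F$ and $w$. This set is $\theta$-invariant. By Proposition~\ref{prop:slack} and stationarity, the event that $\zeta\in L$, $Z$ is finite and the link $0$ is slack has positive measure. On this event, $\eta_0$ has a positive conditional probability to reach $\gamma_1$ before time $t_0-1$. In that case $G_{\{0\}}>1$, and Proposition~\ref{prop:exchange} applies. We can therefore fix $M<\infty$ and $k\in\Z$ such that
\[
\Q(L_M,\ Z=k)>0.
\]

The conditional probabilities $f_j(\zeta)=\Q(Z\le j\mid\zeta)$ are $\theta$-invariant, since $\theta$ is invertible and preserves $\Q$ and $Z$. By the choice of $M$ and $k$, there is $\kappa>1$ for which
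\[
I=L_M\cap\{f_k>\kappa f_{k-1}\}
\]
has positive measure. We replace $I$ by the version given by (\ref{eq:version}). Define the probability measure
\[
\nu(E)=\Q(E\mid I,\ Z\le k)
\]
on states. It is $\theta$-invariant, it is carried by $L_M$, and $\nu\le C\Q$. Since $I$ does not feel local changes, we have two further properties. First, any finite family of the paths $\eta_z$ has its original law under $\nu$ and is independent of $(\omega,\gamma)$. Second, (\ref{eq:short}) gives
\begin{equation}\label{eq:tolerant}
\nu\big(\text{the link }0\text{ is slack},\ \sigma\zeta\in E\big)\le\nu(E).
\end{equation}

\subsection*{The main estimates}

The first estimate says that large gains are exponentially unlikely. Its prefactor is only the volume of the modified region.

\begin{prop}\label{prop:exp}
There is $\beta>0$ such that, for all finite nonempty $\Lambda$ and all $s\ge0$,
\begin{equation}\label{eq:exp}
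\nu(G_\Lambda>s)\le C|\Lambda|e^{-\beta s}.
\end{equation}
\end{prop}

To apply it to one stretch of the line, we have to separate that stretch from the rest. Given $H\subset\Z^d$, call an index $j$ a \emph{cut point} if
\[
\gamma_i\in\gamma_j+H\quad\Longleftrightarrow\quad i\ge j.
\]
This property depends on $\gamma$ only.

\begin{prop}\label{prop:log}
There is a deterministic set $H$ for which $0$ is a cut point with positive $\nu$-probability. There are also a constant $K$ and deterministic functions $\tau_r:B_r\to[0,\infty]$, $r=2,3,\dots$, with the following property. Outside an event of $\nu$-probability at most $C/r$, we have
\[
|X_j-\tau_r(\gamma_j)|\le K\log r
\]
whenever $0$ and $j>0$ are cut points and $\gamma_0,\dots,\gamma_j\in B_r$.
\end{prop}

The last ingredient is a form of Kolmogorov's criterion.

\begin{lemma}\label{lem:rigid}
Let $(\xi_i)_{i\in\Z}$ be a centered stationary sequence in $L^2$, and suppose that
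\[
\Em(\xi_0+\dots+\xi_{\ell-1})^2\le C\log^2\ell\qquad\text{for all }\ell\ge2 .
\]
Then $\xi_0$ belongs to the closed linear span of $\{\xi_i:i\ne0\}$.
\end{lemma}

\subsection*{The end of the proof of Theorem~\ref{thm:main}}

Sample $\gamma$ from $\nu$, conditioned on $0$ being a cut point. Then sample $\omega$ and $\omega'$ independently from the conditional law of $\omega$ given $\gamma$ under $\nu$. Denote the resulting measure by $\tilde\nu$. By recurrence, the cut points form a doubly infinite sequence
\[
\dots<j_{-1}<j_0=0<j_1<\cdots .
\]
The measure $\tilde\nu$ is invariant under moving the root to $\gamma_{j_1}$. With $t_j'$ denoting the link times in $\omega'$, set
\[
\xi_i=\sum_{j_i\le j<j_{i+1}}(t_j-t_j'),\qquad S_\ell=\xi_0+\dots+\xi_{\ell-1}.
\]
The sequence $(\xi_i)$ is stationary and symmetric. Kac's formula gives
\[
\int\sum_{0\le j<j_\ell}|\gamma_{j+1}-\gamma_j|\,d\tilde\nu\le C\ell .
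\]
Hence $\gamma_0,\dots,\gamma_{j_\ell}$ lie in $B_r$, except with probability $C\ell/r$. Apply Proposition~\ref{prop:log} to both $\omega$ and $\omega'$. The centering $\tau_r(\gamma_{j_\ell})$ is the same for both, so
\[
\tilde\nu\big(|S_\ell|>2K\log r\big)\le C\ell/r\qquad\text{for all }r\ge2.
\]
It follows that $\xi_0\in L^2$ and that $\int S_\ell^2\,d\tilde\nu\le C\log^2\ell$ for $\ell\ge2$. By Lemma~\ref{lem:rigid}, there is a measurable function $\Psi$ such that
\begin{equation}\label{eq:rigid}
\xi_0=\Psi\big((\xi_i)_{i\ne0}\big)\qquad\tilde\nu\text{-a.s.}
\end{equation}

On the other hand, slack links exist $\tilde\nu$-a.s., because $\nu$ is carried by $L$. By stationarity there is $j\ge0$ for which the event
\[
W=\{j<j_1,\ \text{the link }j\text{ is slack in }\omega\}
\]
has positive probability. On $W$, shorten the link $j$ in $\omega$. This leaves $\gamma$ and $\omega'$ unchanged. Since $\gamma$ is unchanged, the inequality (\ref{eq:tolerant}), shifted by $\theta^j$, also holds for the conditional laws given $\gamma$, for almost every $\gamma$. Therefore the image of $\tilde\nu|_W$ is dominated by $\tilde\nu$.

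Consequently (\ref{eq:rigid}) holds both before and after the shortening, almost surely on $W$. But the shortening decreases $\xi_0$ by $2$ and changes no other $\xi_i$. This contradiction shows that (\ref{eq:contrary}) is impossible. \qed

\subsection*{The proof of Proposition~\ref{prop:exp}}

Let $P\subset D_{\Lambda,u}\cap\{G_\Lambda>1\}$ be measurable, and write $\Phi=\Phi_{\Lambda,u}$. We have $\Phi(P\cap I)=\Phi P\cap I$. By (\ref{eq:exchange}) and the definition of $I$,
\[
\Q(P\cap I,\ Z\le k)\le\int_{\Phi P\cap I}f_{k-1}\,d\Q\le\kappa^{-1}\int_{\Phi P\cap I}f_k\,d\Q .
\]
Thus $\nu(\Phi P)\ge\kappa\nu(P)$. We claim that, for every integer $j\ge0$ and all $\Lambda$ and $u$,
\begin{equation}\label{eq:iterate}
\nu(\Phi_{\Lambda,u}P)\ge\kappa^{j+1}\nu(P)\qquad\text{whenever }P\subset D_{\Lambda,u}\cap\{G_\Lambda>1+jM\}.
\end{equation}
The case $j=0$ has just been proved. Let $j\ge1$ and assume (\ref{eq:iterate}) for $j-1$. Since $\nu$ is carried by $L_M$, we can split $P$, up to a null set, into countably many parts $P'$, each contained in a set $D_{F,w}\cap\{1<G_F\le M\}$. By (\ref{eq:cocycle}), we have $G_{\Lambda'}>1+(j-1)M$ on $\Phi_{F,w}P'$. Therefore
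\[
\nu(\Phi_{\Lambda,u}P')\ge\kappa^j\nu(\Phi_{F,w}P')\ge\kappa^{j+1}\nu(P').
\]
The sets $\Phi_{\Lambda,u}P'$ are disjoint, and summation proves (\ref{eq:iterate}).

The left side of (\ref{eq:iterate}) is at most one. By Proposition~\ref{prop:exchange}, the sets $D_{\Lambda,u}$ with $u\in\Lambda$ cover $\{G_\Lambda>1\}$ up to a $\nu$-null set. Hence
\[
\nu(G_\Lambda>1+jM)\le|\Lambda|\kappa^{-j-1}.
\]
This is (\ref{eq:exp}) with $\beta=M^{-1}\log\kappa$. \qed

\subsection*{The proof of Proposition~\ref{prop:log}}

By the ergodic theorem, the limits
\[
\bar t=\lim_{\ell\to\infty}X_\ell/\ell>0,\qquad v=\lim_{j\to\pm\infty}\gamma_j/j
\]
exist $\nu$-a.s. We show first that $v\ne0$. Given $(\omega,\gamma)$, the path $\eta_0$ reaches $\gamma_\ell$ by time $|\gamma_\ell|$ with probability at least $e^{-C|\gamma_\ell|}$. When it does, $G_{\{0\}}\ge X_\ell-|\gamma_\ell|$. For $0<\eps<\delta$, the bound (\ref{eq:exp}) therefore gives
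\[
\nu\big(|\gamma_\ell|\le\eps\ell,\ X_\ell>\delta\ell\big)\le Ce^{C\eps\ell-\beta(\delta-\eps)\ell}.
\]
The right side tends to zero if $\eps/\delta$ is small. So $\nu(v=0,\ \bar t>\delta)=0$ for every $\delta>0$, and $v\neq0$ a.s.

Choose a signed coordinate vector $e$ such that $v\cdot e>0$ with positive probability. On this event the set
\[
\big(\{z:z\cdot e\ge0\}\cup\{\gamma_i:i\ge0\}\big)\setminus\{\gamma_i:i<0\}
\]
differs from the half-space $\{z\cdot e\ge0\}$ in finitely many sites. There are only countably many such sets, so one of them occurs with positive probability. We take it as $H$.

Next, for $y\in B_r$ let
\[
\Lambda_y=(B_r\cap H)\setminus(y+H).
\]
Let $T_r(y)$ be the least time of a chain from $0$ to $y$ whose sites, other than $y$, lie in $\Lambda_y$. It is infinite if there is no such chain. Write $T_r^\eta(y)$ for the same quantity computed in $\eta$.

Suppose that $0$ and $j>0$ are cut points, that $\gamma_0,\dots,\gamma_j\in B_r$, and that $\gamma_j=y$. Then $\gamma_i\in\Lambda_y$ exactly when $0\le i<j$. It follows that
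\begin{equation}\label{eq:stretch}
X_j=T_r(y),\qquad G_{\Lambda_y}\ge X_j-T_r^\eta(y).
\end{equation}
We center at a low quantile of $T_r(y)$. Put
\[
q=r^{-d^2-2d},\qquad \tau_r(y)=\inf\{s:\ \Pm(T_r(y)\le s)\ge q\}.
\]

The event that $T_r(y)<\tau_r(y)$ for some $y\in B_r$ depends only on the paths in $B_r$, and its $\Pm$-probability is at most $|B_r|q$. By (\ref{eq:rare}), its $\nu$-probability is at most
\[
Cr^d\big(|B_r|q\big)^{1/d}\le C/r .
\]
Outside this event, (\ref{eq:stretch}) gives $X_j\ge\tau_r(\gamma_j)$.

For the upper bound, fix $y$ with $\tau_r(y)<\infty$. Let $U_y$ be the event that the situation of (\ref{eq:stretch}) occurs with $X_j>\tau_r(y)+K\log r$. This event depends only on $(\omega,\gamma)$. Independently of it, $T_r^\eta(y)\le\tau_r(y)$ with probability at least $q$. By (\ref{eq:stretch}) and (\ref{eq:exp}),
\[
q\,\nu(U_y)\le\nu\big(G_{\Lambda_y}>K\log r\big)\le C|B_r|r^{-\beta K}.
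\]
Summing over $y\in B_r$, we obtain the bound $C/r$ when $\beta K\ge d^2+4d+1$. \qed

\subsection*{The proof of Lemma~\ref{lem:rigid}}

Let $\varrho$ be the spectral measure of $(\xi_i)$ on $[-\pi,\pi]$, and let $h$ be the density of its absolutely continuous part. Suppose that the conclusion fails. Then some $\phi\in L^2(\varrho)$ is orthogonal to all the functions $e^{ims}$ with $m\ne0$, but not to $1$. This means that $\phi\,d\varrho$ is a nonzero constant multiple of Lebesgue measure. So $\phi h$ is a nonzero constant a.e., and $\int|\phi|^2h\,ds<\infty$ gives
\begin{equation}\label{eq:kolm}
\int_{-\pi}^\pi\frac{ds}{h(s)}<\infty .
\end{equation}

The variance of $\xi_0+\dots+\xi_{\ell-1}$ is the integral of $\sin^2(\ell s/2)/\sin^2(s/2)$ against $\varrho$. For $2\pi/N\le s\le\pi$, the average of $\sin^2(\ell s/2)$ over $1\le\ell\le N$ is at least $1/4$. Averaging the hypothesis over $\ell$, we find
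\[
\int_{2\pi/N}^\pi\frac{h(s)}{s^2}\,ds\le C\log^2N .
\]
For $2\pi/N<\eps<\pi$, the Cauchy--Schwarz inequality now yields
\[
\log^2\frac{\eps N}{2\pi}=\Big(\int_{2\pi/N}^\eps\frac{ds}s\Big)^2\le C\log^2N\int_0^\eps\frac{ds}{h(s)}.
\]
Letting $N\to\infty$, we get $\int_0^\eps ds/h(s)\ge1/C$ for all $\eps>0$. This contradicts (\ref{eq:kolm}). \qed

\subsection*{The proofs of Corollaries~\ref{cor:var} and~\ref{cor:front}}

If the conditional variances were bounded along a sequence $|x_n|\to\infty$, Chebyshev's inequality would give (\ref{eq:contrary}). This proves Corollary~\ref{cor:var}.

For Corollary~\ref{cor:front}, the triangle inequality shows that, for every $K$,
\[
u(t,x)-u(t,x+y)\le\Pm\big(T(0,y)>K\big)+\Pm\big(t-K<T(0,x)\le t\big).
\]
The last term tends to zero as $t\to\infty$, uniformly in $x$. For large $|x|$ this follows from Theorem~\ref{thm:main}, and for the finitely many remaining $x$ from (\ref{eq:connect}). Now let $K\to\infty$, and then repeat the argument with $-y$ in place of $y$. \qed

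\section{Local changes of the medium}\label{sec:local}

It remains to prove Propositions~\ref{prop:slack} and~\ref{prop:exchange}. The main difficulty is that a local change could move the geodesic far away. We exclude this by showing that the cost of leaving the geodesic for a long time tends to infinity.

\subsection*{Two inequalities before the limit}

Under $\Q_n$, let $o$ and $x$ denote the end points of $\gamma$, in the coordinates of the root. Fix a finite set $\Lambda$. Let $\gamma'$ be the geodesic from $o$ to $x$ in $\omega^\Lambda$, and put
\[
g=T_\omega(o,x)-T_{\omega^\Lambda}(o,x).
\]
Let $Z'$ be the value of $Z$ in $\omega^\Lambda$. For $u\in\gamma'$, let $\zeta'_u$ be the view of $(\omega^\Lambda,\eta^\Lambda,\gamma')$ from $u$. For every $u$ and every measurable $E$,
\begin{equation}\label{eq:finite}
\Q_n\big(g\ge0,\ u\in\gamma',\ (\zeta'_u,Z')\in E\big)\le\Q_n(E).
\end{equation}
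Indeed, write (\ref{eq:Qn}) as a sum over the roots $z\in\Z^d$. The exchange on $z+\Lambda$ preserves $\Pm$. It maps the event counted at $z$ on the left into the event counted at $z+u$ on the right.

For the second inequality we record the cost of leaving $\gamma$. For $j\in\Z$ and $R\ge1$, consider the chains from $\gamma_j$ to $x$ which contain no $\gamma_i$ with $i\le j+R$, $i\ne j$. Let $A^+_{j,R}$ be the integer part of the least excess of their time over $T(\gamma_j,x)$. Define $A^-_{j,R}$ in the same way, using the chains from $o$ to $\gamma_j$ which contain no $\gamma_i$ with $i\ge j-R$, $i\ne j$, and the excess over $T(o,\gamma_j)$.

These variables take values in the compact space $\{0,1,\dots,\infty\}$ and are nondecreasing in $R$. We adjoin them to the view, count the events $\{A^\pm_{j,R}\le k\}$ as cylinders, and pass to a further subsequence. The enlarged limit, still called $\Q$, is invariant under $\theta$, which now also shifts the index $j$.

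Suppose that the link $0$ is slack, and shorten it. The geodesic is unchanged, and $Z$ decreases by $2$. For $j\ne0$ and $R\ge|j|$, the chains defining $A^\pm_{j,R}$ avoid the site $0$. Hence
\begin{equation}\label{eq:marks}
\begin{aligned}
&A^+_{j,R}\text{ increases by }2\text{ if }j<0,\text{ and is unchanged if }j>0;\\
&A^-_{j,R}\text{ increases by }2\text{ if }j>0,\text{ and is unchanged if }j<0.
\end{aligned}
\end{equation}
By the Markov property, the map $\omega_z\mapsto\omega_z(2+\cdot)$ sends the law of $\omega_z$, restricted to $\{\omega_z(2)=0\}$, to a measure dominated by that law. Summing over the roots, we obtain
\begin{equation}\label{eq:shortn}
\Q_n\big(\text{the link }0\text{ is slack, and the shortened configuration is in }E\big)\le\Q_n(E).
\end{equation}
Here $E$ is any event involving $\zeta$, $Z$ and the variables in (\ref{eq:marks}). If $E$ is a cylinder and we impose $|\gamma_1|\le K$ on the left, both events are cylinders, so the inequality passes to $\Q$. Letting $K\to\infty$ and using the monotone class theorem, we see that (\ref{eq:shortn}) holds for $\Q$ and all such $E$.

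\subsection*{The proof of Proposition~\ref{prop:slack}}

The inequality (\ref{eq:short}) is a special case of (\ref{eq:shortn}) for $\Q$. We have to produce slack links while keeping $Z$ finite. Put $b(y)=|y|$ in discrete time and $b(y)=1$ in continuous time. We claim that
\begin{equation}\label{eq:deficit}
X_\ell-b(\gamma_\ell)\to\infty\qquad\Q\text{-a.e.}
\end{equation}
In continuous time this is clear.

In discrete time, let $F_m$ be the event that $T(0,y)=m$ for some $y$ with $|y|=m$. It depends only on the paths in $B_m$. We show that
\begin{equation}\label{eq:fullspeed}
\Pm(F_{2m})\le2^d\Big(1-\frac1{8d}\Big)^m .
\end{equation}
By monotonicity we may take $\rho=1$, and by symmetry it suffices to consider $y$ in the positive orthant. Call the sum of the coordinates of a site its height. Call a frog \emph{leading} at time $m$ if it is awake, possibly just woken, and is at height $m$. At that time all frogs at greater heights are asleep.

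Start from a single leading frog. With probability $1/2$ it moves up, and there are then two leading frogs at one site. In the next step, the expected number of these two which move up is $1$. The expected number of distinct sites that they reach by moving up is $1-d/(2d)^2$. So the expected number of leading frogs after two steps is
\[
\frac12\Big(2-\frac1{4d}\Big)=1-\frac1{8d}.
\]
When there are several leading frogs, each frog leading two steps later would also be leading in the process started from one of them alone. The expected number of leading frogs at time $2m$ is therefore at most $(1-1/8d)^m$, and (\ref{eq:fullspeed}) follows.

By (\ref{eq:rare}), $\Q(F_{2m})\to0$. If $X_\ell=|\gamma_\ell|$ for all $\ell\ge1$, then every $F_m$ occurs, so this event is $\Q$-null. The quantity $X_\ell-|\gamma_\ell|$ is a nonnegative integer and is superadditive along the line. Stationarity now gives (\ref{eq:deficit}).

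By (\ref{eq:deficit}), there are $\ell$ and $y$ for which the cylinder
\[
\{Z=0,\ \gamma_\ell=y,\ X_\ell>b(y)+3\}
\]
has positive measure. Let $W$ be its intersection with the following conditions on $\eta_0$:
\begin{itemize}
\item $\eta_0(2)=0$, and $\eta_0$ visits $y$ by time $2+b(y)$;
\item in continuous time, $\eta_0$ does not move before time $2$; in discrete time, its first step equals that of $\omega_0$.
\end{itemize}
Then $W$ is a cylinder and $\lim\Q_n(W)=\Q(W)>0$.

Work under $\Q_n$ on $W$, with $\Lambda=\{0\}$. We have $g>1$. So $\gamma'$ contains a link $(0,w)$, and this link is strictly faster with $\eta_0$ than with $\omega_0$. By the second condition, $\eta_0$ has not visited $w$ by time $2$. Hence the link is slack in $\zeta'_0$.

The site $w$ is tight on $W$, by (\ref{eq:finite}) and (\ref{eq:moments}). Replacing the link $(0,w)$ of $\gamma'$ by the geodesic from $0$ to $w$ in $\omega$ shows that $g\le T_\omega(0,w)$. So $Z'$ is tight on $W$ as well. Applying (\ref{eq:finite}) once more, we find $K$ such that
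\[
\liminf_{n\to\infty}\Q_n\big(\text{the link }0\text{ is slack},\ |\gamma_1|\le K,\ |Z|\le K\big)>0 .
\]
This event is a cylinder, and therefore $\Q(L,\ |Z|<\infty)>0$. \qed

\subsection*{The cost of leaving the line}

\begin{lemma}\label{lem:branch}
Almost everywhere on $L$, we have $A^\pm_{j,R}\to\infty$ as $R\to\infty$, for every $j$.
\end{lemma}

\begin{proof}
Put $A_j=\lim_{R}A^+_{j,R}$. This is a stationary sequence, so by recurrence
\begin{equation}\label{eq:infs}
\inf_{j<0}A_j=\inf_{j>0}A_j=\inf_{j\in\Z}A_j\qquad\Q\text{-a.e.}
\end{equation}
By (\ref{eq:shortn}), the first equality remains true almost everywhere after a slack link $0$ is shortened. By (\ref{eq:marks}), the shortening adds $2$ to its left side and leaves its right side unchanged. Thus $\inf_jA_j=\infty$ almost everywhere on the event that the link $0$ is slack. This infimum is $\theta$-invariant, so it is infinite almost everywhere on $L$. The same argument applies to $A^-$.
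\end{proof}

\subsection*{The proof of Proposition~\ref{prop:exchange}}

Work under $\Q_n$ on the event $\{g\ge1\}$. There $\gamma'$ meets $\Lambda$. Let $v$ be its first site in $\Lambda$, and put $\zeta'=\zeta'_v$. We have $Z'\le Z-1$.

By (\ref{eq:finite}), the joint laws of $(\zeta,Z,A^\pm)$ and $(v,\zeta',Z')$ on $\{g\ge1\}$ form a relatively compact family. Let $\Pi$ be a subsequential limit, and let $\Pi_1\le\Q$ be its marginal on $(\zeta,Z,A^\pm)$. For each $u\in\Lambda$,
\begin{equation}\label{eq:second}
\Pi\big(v=u,\ (\zeta',Z')\in E\big)\le\Q(E).
\end{equation}
In particular, $\zeta'$ is a state $\Pi$-a.e. The following relations are closed, and so they persist under $\Pi$: the paths of $\zeta'$ are those of $(\omega^\Lambda,\eta^\Lambda)$ viewed from $v$; the site $v$ is the first one of $\gamma'$ in $\Lambda$; and $Z'\le Z-1$. Here and below, $\gamma'$ is written in the coordinates of $\zeta$.

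\medskip\noindent\emph{Step 1: the measures $\Pi_1$ and $\Q$ agree on $\{G_\Lambda>1\}$.}
This set is a countable union of events $W$ of the following kind. The sites $\gamma_i,\dots,\gamma_j$ are specified. A specified chain from $\gamma_i$ to $\gamma_j$ has a time in $\omega^\Lambda$ smaller than $t_i+\dots+t_{j-1}-1$. Finally, $\gamma$ avoids $\Lambda$ at all indices outside $[i,j)$.

Let $W_R\supset W$ be the cylinder obtained by imposing the last condition only at indices in $[-R,R]$. Under $\Q_n$, the event $W_R\cap\{g<1\}$ forces $\gamma$ to visit $\Lambda$ at an index outside $[-R,R]$. The restrictions of $\Q_n$ to $\{g<1\}$ converge to $\Q-\Pi_1$. By Lemma~\ref{lem:limit}(i) and (iii), $(\Q-\Pi_1)(W_R)\to0$ as $R\to\infty$. Hence $(\Q-\Pi_1)(W)=0$.

\medskip\noindent\emph{Step 2: the lines $\gamma$ and $\gamma'$ are asymptotic $\Pi$-a.e. on $\{\zeta\in L\}$.}
Return to $\Q_n$ on $\{g\ge1\}$. Let $m$ be the least positive integer such that $\gamma_i\notin\Lambda$ for $|i|\ge m$. Let $w$ be the site of $\gamma'$ which follows its last visit to $\Lambda$, and put
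\[
K=T_\omega(0,w)+T_{\omega^\Lambda}(w,\gamma_m).
\]
Let $m'\ge m$ be the least integer such that $T_\omega(\gamma_{-m'},0)>K$ and $T_\omega(0,\gamma_{m'})>K$.

By (\ref{eq:finite}), the site $w$ is tight, and it is not an end point of $\gamma'$ except on a set of measure $o(1)$. It is therefore occupied. By Lemma~\ref{lem:limit}(iii), the quantities $m$, $K$ and $m'$ are tight. Given $\eps>0$, choose an integer $K_0$ with
\[
\limsup_{n\to\infty}\Q_n\big(g\ge1,\ \max(K,m')>K_0\big)\le\eps .
\]
Suppose that $\max(K,m')\le K_0<R$. We claim that at least one of the following holds:
\begin{itemize}
\item[(a)] $\gamma'$ passes through $\gamma_R$ and coincides with $\gamma$ from there on;
\item[(b)] $A^+_{j,R-K_0}\le K_0$ for some $|j|\le K_0$.
\end{itemize}

Let $\pi$ be the part of $\gamma'$ from $w$ to $x$. Suppose first that $\pi$ contains some $\gamma_i$ with $m\le i\le R$. From that site on, both $\gamma$ and $\gamma'$ avoid $\Lambda$. Each of the two remaining pieces thus has the same time in both media. Each is first in our order for one of the media, so they are equal, and (a) holds.

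Otherwise, follow the geodesic from $0$ to $w$ in $\omega$, and then follow $\pi$. In $\omega$, this route has time at most
\[
T_\omega(0,w)+T_{\omega^\Lambda}(w,\gamma_m)+T_\omega(\gamma_m,x)\le K+T_\omega(0,x).
\]
Let $\gamma_j$ be its last site belonging to $\{\gamma_i:i\le R\}$. If $j<0$, then
\[
T_\omega(\gamma_j,0)+T_\omega(0,x)=T_\omega(\gamma_j,x)\le K+T_\omega(0,x),
\]
so $j>-m'$. If $j\ge m$, then $\gamma_j$ lies on the first part of the route, so $T_\omega(0,\gamma_j)\le K$ and $j<m'$. In every case $|j|\le K_0$. The remainder of the route after $\gamma_j$ has time at most
\[
K+T_\omega(0,x)-T_\omega(0,\gamma_j)\le K+T_\omega(\gamma_j,x).
\]
Erasing its loops, we obtain (b). This proves the claim.

In case (a), the index of the site $\gamma_R$ in the view $\zeta'$ is tight, by (\ref{eq:finite}) and Lemma~\ref{lem:limit}(iii). For each value of that index, (a) is a closed condition. Condition (b) is both open and closed. Passing to the limit, we get
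\[
\Pi\big(\gamma\text{ and }\gamma'\text{ have no common final segment, and (b) fails}\big)\le\eps .
\]
By Lemma~\ref{lem:branch}, almost everywhere on $L$ the condition (b) fails for all large $R$. Let $R\to\infty$ and then $\eps\to0$. It follows that the two lines have a common final segment $\Pi$-a.e. on $\{\zeta\in L\}$.

For the initial segments, take $w$ to be the site of $\gamma'$ preceding $v$, and put
\[
K=T_{\omega^\Lambda}(\gamma_{-m},w)+T_\omega(w,0).
\]
Use the route which follows $\gamma'$ from $o$ to $w$ and then the geodesic from $w$ to $0$ in $\omega$. Consider its first site in $\{\gamma_i:i\ge-R\}$. The same inequalities, with the order of the sites reversed and with $A^-$ in place of $A^+$, give a common initial segment.

\medskip\noindent\emph{Step 3: conclusion.}
By Step 2, we have $\zeta\in D_{\Lambda,v}$ and $\zeta'=\Phi_{\Lambda,v}\zeta$, $\Pi$-a.e. on $\{\zeta\in L\}$. Together with Step 1, this proves the first assertion of the proposition.

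Now let $P\subset L\cap\{G_\Lambda>1\}\cap D_{\Lambda,u}$. Suppose first that $u$ is the first site of $\gamma^\Lambda$ in $\Lambda$ throughout $P$. Then Step 1 and (\ref{eq:second}) give
\begin{align*}
\Q(P,\ Z\le k)&=\Pi(\zeta\in P,\ Z\le k)\\
&\le\Pi\big(v=u,\ \zeta'\in\Phi_{\Lambda,u}P,\ Z'\le k-1\big)\le\Q(\Phi_{\Lambda,u}P,\ Z\le k-1).
\end{align*}
In general, split $P$, up to a null set, into countably many parts on which two things are constant: the first site $v$ of $\gamma^\Lambda$ in $\Lambda$, and the signed number $i$ of links from $v$ to $u$. On such a part, $\Phi_{\Lambda,u}=\theta^i\Phi_{\Lambda,v}$. Since $\theta$ preserves $\Q$ and $Z$, the inequality (\ref{eq:exchange}) holds for each part. The images of the parts under $\Phi_{\Lambda,u}$ are disjoint, so it holds for $P$. \qed

\end{document}
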